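\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
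\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Rep}{\operatorname{Rep}}

\title[Symmetric bimodules and Hopf ideals]{Symmetric bimodules, Hopf ideals and finiteness of simple transitive birepresentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a basic Hopf algebra $A$, Hristova and Miemietz embedded the bicategory $\cH_A$ of trivial and projective $A$-modules into a bicategory $\cG_A$ of symmetric bimodules. They showed that $\cG_A$ has finitely many simple transitive birepresentations, and asked where between $\cG_A$ and $\cH_A$ this finiteness is lost. We answer this question in every characteristic. We first extend their classification to arbitrary algebras in finite tensor categories. We then describe all intermediate bicategories in terms of Hopf quotients $Q$ of $A$. In characteristic zero, finiteness holds precisely when $Q$ is semisimple. In characteristic $p$, for radically graded $A$, it holds precisely when $Q$ is an involutory Nakayama algebra in which the number of simple modules in a block is prime to $p$. In all finite cases we list the birepresentations.
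\end{abstract}

\maketitle

\section{Introduction}

Finitary $2$-representation theory, initiated in \cite{MM1}, studies actions of additive bicategories subject to finiteness conditions. Its simple objects are the simple transitive birepresentations of \cite{MM5}. A finite-dimensional algebra has finitely many simple modules, but a finitary bicategory may have infinitely many simple transitive birepresentations, and it is not well understood when this happens.

Hristova and Miemietz \cite{HM} exhibited both kinds of behaviour on the same $1$-morphisms. To an algebra $A$ with an action of a finite group $G$ they attach the bicategory $\cG_A$ of projective symmetric bimodules, extending the abelian case treated in \cite{MMZ2}. Their classification \cite[Theorem 5.19]{HM} describes its non-trivial simple transitive birepresentations by subgroups of $G$ with a $2$-cocycle. It assumes that $A$ is basic and self-injective, that $G$ acts regularly on a complete set of primitive idempotents, and that $|G|$ is invertible in the ground field. If $A$ is a radically graded basic Hopf algebra, then $\cG_A$ has a $1$-full subbicategory $\cH_A$, consisting of the trivial and the projective $A$-modules \cite[Theorem 5.8]{HM}. For Taft algebras, $\cH_A$ has infinitely many simple transitive birepresentations by \cite{EO}.

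This leads to the problem, posed in \cite[Remark 5.20]{HM}, of describing the $1$-full subbicategories of $\cG_A$ containing $\cH_A$ and locating the passage from finitely to infinitely many simple transitive birepresentations. We solve this problem.

Our first result removes all of the above hypotheses from the classification. For any nonzero algebra $A$ in a finite tensor category $\D$, the simple transitive birepresentations of the bicategory of projective $A$-$A$-bimodules in $\D$ which do not annihilate these bimodules correspond to the indecomposable exact $\D$-module categories (Theorem \ref{classification}). Arbitrary actions of finite groups are a special case (Corollary \ref{groups}). Next, for a basic Hopf algebra $A$, we show that the bicategories between $\cH_A$ and $\cG_A$ are indexed by a Hopf ideal $I\subseteq\rad A$ and a subalgebra of the centre of $A$, and that their birepresentations are governed by $A/I$ (Theorem \ref{intermediate}). Our main result, Theorem \ref{main}, decides finiteness for each of them. In characteristic zero it holds only for $I=\rad A$. In characteristic $p$, for radically graded $A$, it holds if and only if $A/I$ is a Nakayama algebra, its antipode is an involution, and the number of simple modules in a block is prime to $p$. The hardest step is to exclude the remaining Hopf algebras in characteristic $p$ when $G$ is non-abelian. We do this by constructing coideal subalgebras from elements of degree at most three, without any classification of Nichols algebras.

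For $\D$ the category of vector spaces, Theorem \ref{classification} is due to Mazorchuk, Miemietz and Zhang \cite{MMZ1}. Our proof uses internal Homs, as in \cite{Os, MMMT}, and the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are exact. The Morita equivalence between $\D$ and its category of $A$-$A$-bimodules, which concerns abelian module categories, is treated by D\'ecoppet and Stroi\'nski \cite{DS}. What has to be added is the passage from finitary birepresentations of a bicategory which need not have adjoints. A Galois connection in the spirit of Section \ref{between} appears in \cite{SY}. Exact module categories have been classified for several families of pointed Hopf algebras in characteristic zero \cite{EO, Mom, NSS} and for finite group schemes \cite{Ge}; see \cite{Pa} for the Taft algebra from the $2$-representation-theoretic point of view. The link between finiteness of module categories and of coideal subalgebras comes from Etingof and Walton \cite{EW}, and our short argument in characteristic zero extends their example of the Sweedler algebra.

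{\bf Structure of the paper.} Section \ref{prelims} collects notation and the results we quote. Section \ref{bimodules} classifies simple transitive birepresentations for projective bimodules in a finite tensor category. Section \ref{between} determines the bicategories between $\cH_A$ and $\cG_A$. Section \ref{pointed} studies module categories over pointed Hopf algebras and ends with the main theorem.

\section{Preliminaries}\label{prelims}

The field $\Bbbk$ is algebraically closed of characteristic $p\geq 0$. Algebras, Hopf algebras, modules and comodules are finite-dimensional. We use Sweedler notation $\Delta(a)=a_{(1)}\otimes a_{(2)}$, and write $\epsilon$ for the counit and $S$ for the antipode.

We follow \cite{MMMTZ} for finitary bicategories, cells and apexes. All our bicategories have one object, so we treat them as monoidal categories. Subbicategories are additive and $\Bbbk$-linear. A finitary birepresentation $\bfM$ is a category equivalent to the projective modules over an algebra, together with a $\Bbbk$-linear action. It is \emph{simple transitive} if it is nonzero and has no stable ideal other than $0$ and $\bfM$. We write $\overline{\bfM}$ for the finite abelian category whose category of projectives is $\bfM$. The action extends to $\overline{\bfM}$ by right exact functors.

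Let $\D$ be a finite tensor category. For an algebra $B$ in $\D$, let $\D_B$ be the left $\D$-module category of right $B$-modules. A finite $\D$-module category $\N$ is \emph{exact} if $P\otimes N$ is projective for all projective $P\in\D$ and all $N\in\N$. We use the following results.

\begin{enumerate}[(T1)]
\item If $\N$ is indecomposable and exact and $0\neq N\in\N$, then $\N\simeq\D_{\iEnd(N)}$, with $N$ corresponding to the regular module. In particular, $P\otimes N$ is a projective generator of $\N$ for any projective generator $P$ of $\D$. See \cite[Sections 7.6 and 7.10]{EGNO}.
\item If $B$ is a simple algebra in $\D$, then $\D_B$ is exact \cite[Theorem 7.1]{CSZ}. It is also indecomposable, since a decomposition would express $B$ as a product.
\item For a Hopf algebra $H$, the categories of left or right comodules over $H$ or $H^*$ all have the same number $\mm(H)\leq\infty$ of equivalence classes of indecomposable exact module categories. This is Morita duality, see \cite[Section 7.12]{EGNO}.
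\item For a finite group $G$, the indecomposable exact module categories over $\Rep G$ are classified by conjugacy classes of pairs $(F,\psi)$, where $F\leq G$ and $\psi\in H^2(F,\Bbbk^\times)$. See \cite{Os} and \cite[Section 4.1]{EO}.
\item For a Hopf algebra $A$ and a Hopf ideal $I$ with projection $\pi\colon A\to A/I$, put
$$B_I=\{b\in A\mid b_{(1)}\otimes\pi(b_{(2)})=b\otimes 1\}.$$
Then $I\mapsto B_I$ is an isomorphism from the poset of Hopf ideals to the poset of subalgebras $B$ which satisfy $\Delta(B)\subseteq A\otimes B$ and are stable under $\ad(a)b=a_{(1)}bS(a_{(2)})$. This is the correspondence of \cite{Ta}, whose flatness hypotheses hold by \cite[Theorem 6.1]{Sk}.
\end{enumerate}

\section{Projective bimodules in a finite tensor category}\label{bimodules}

In this section, $A$ is a nonzero algebra in a finite tensor category $\D$, and $P$ is a projective generator of $\D$.

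\subsection{The bicategories $\cG_A^\D$}\label{GAD}

Let $\B$ be the finite abelian category of $A$-$A$-bimodules in $\D$. Its tensor product $\otimes_A$ is right exact in both variables. Its projective objects form the subcategory $\cP=\add(\rF_0)$, where $\rF_0=A\otimes P\otimes A$. We define $\cG_A^\D$ to be the full monoidal subcategory $\add(A\oplus\rF_0)$.

More generally, we call a multifinitary monoidal subcategory $\cK$ of $\B$, not necessarily full, \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\cK$ contains $\cP$ and all morphisms from objects of $\cP$ to objects of $\cK$;
\item $Y\otimes_A\rF$ and $\rF\otimes_AY$ lie in $\cP$ for all $Y\in\cK$ and $\rF\in\cP$.
\end{enumerate}
For example, $\cG_A^\D$ is admissible. If $0\neq Y\in\cK$, then
$$\rF_0\otimes_AY\otimes_A\rF_0=A\otimes(P\otimes Y\otimes P)\otimes A$$
is a projective generator of $\B$. Hence the indecomposable objects of $\cP$ form the greatest two-sided cell of $\cK$, which we denote by $\J_0$.

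Suppose a finite group $G$ acts on a $\Bbbk$-algebra $A$, and $\D=\Rep G$. Then $\B$ is the category of $G$-equivariant bimodules. When $|G|$ is invertible in $\Bbbk$, the pseudofunctor $\Theta$ of \cite[Section 5.3]{HM} identifies symmetric bimodules with $\B$. Indeed, it is fully faithful by Frobenius reciprocity, and every equivariant bimodule is a summand of an induced one. It sends the identity to $A$, and $A\otimes A$ to $A\otimes\Bbbk G\otimes A$. Thus $\cG_A^{\Rep G}$ is the bicategory $\cG_A$ of \cite{HM}. We use the notation $\cG_A$ for it in every characteristic.

\begin{lemma}\label{dual}
Every bimodule $\rF=A\otimes P'\otimes A$, with $P'\in\D$, has a left dual in $\B$.
\end{lemma}

\begin{proof}
The left dual $W^*$ in $\D$ of the left $A$-module $W=A\otimes P'$ is a right $A$-module. Evaluation factors through $W^*\otimes_AW$, and the action corresponds to a bimodule map $A\to W\otimes W^*$. Put $\rF^*=A\otimes W^*$. Using the multiplication and unit of $A$, we obtain
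$$\rF^*\otimes_A\rF=A\otimes(W^*\otimes_AW)\otimes A\to A,\qquad
A\to W\otimes W^*\to W\otimes A\otimes W^*=\rF\otimes_A\rF^*.$$
The zigzag identities follow from those for $W$ and the unit axioms.
\end{proof}

\subsection{Extending birepresentations}

Let $\cK$ be admissible.

\begin{lemma}\label{extend}
Let $\bfM$ be a finitary birepresentation of $\cK$ with $\bfM=\add(\cP\,\bfM)$. Then the action of $\cK$ on $\overline{\bfM}$ is, up to isomorphism, the restriction of an action of $\B$ which is right exact in both variables. An equivalence between two such birepresentations extends to an equivalence of $\B$-module categories.
\end{lemma}

\begin{proof}
Let $\rho$ be the given monoidal functor from $\cK$ to the category of right exact endofunctors of $\overline{\bfM}$. Let $\tilde\rho$ be the right exact extension of $\rho|_\cP$ to $\B$. Both $\tilde\rho(Y)\tilde\rho(Y')$ and $\tilde\rho(Y\otimes_AY')$ are right exact in $Y$ and in $Y'$. So the natural isomorphism between them on $\cP\times\cP$ extends uniquely to $\B\times\B$. It is associative, because it is so on projectives.

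For $Y\in\cK$, choose a projective presentation $\rF_2\to\rF_1\to Y\to0$. By (A1) its maps lie in $\cK$, so it induces a morphism $u_Y\colon\tilde\rho(Y)\to\rho(Y)$, natural in $Y\in\cK$. These morphisms are compatible with the multiplicative structures, as one sees by precomposing with the epimorphism $\rho(\rF_1)\rho(\rF_1')\to\tilde\rho(Y)\tilde\rho(Y')$.

For $\rF\in\cP$, the exact sequence
$$\rF_2\otimes_A\rF\to\rF_1\otimes_A\rF\to Y\otimes_A\rF\to0$$
consists of projectives by (A2). It therefore splits and remains exact under $\rho$. So $u_Y$ is invertible on each object $\rho(\rF)X$, hence on $\bfM$, and hence on $\overline{\bfM}$ by right exactness. Taking $Y=A$ gives $\tilde\rho(A)\cong\mathrm{Id}$. The unit axioms hold on projectives, and so in general. This proves the first claim.

The structure isomorphisms of an equivalence likewise extend uniquely from $\cP$ to $\B$, and remain compatible with associativity. Compatibility with the unit follows from this and their invertibility.
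\end{proof}

\subsection{Simple transitive birepresentations}

For a finite $\D$-module category $\N$, the category ${}_A\N$ of left $A$-modules in $\N$ is a $\B$-module category via $\otimes_A$. If $N$ is a projective generator of $\N$, then $A\otimes N$ is a projective generator of ${}_A\N$. Let $\bfM_\N$ be the category of projective objects of ${}_A\N$.

\begin{theorem}\label{classification}
Let $\cK$ be admissible. Then $\N\mapsto\bfM_\N$ induces a bijection between equivalence classes of indecomposable exact $\D$-module categories and equivalence classes of simple transitive birepresentations of $\cK$ with apex $\J_0$.
\end{theorem}

\begin{proof}
Let $\N$ be indecomposable and exact. For $0\neq X\in{}_A\N$, the object $\rF_0\otimes_AX=A\otimes P\otimes X$ is a projective generator of ${}_A\N$ by (T1). By (A2), $\bfM_\N$ is therefore stable under $\cK$, and it is not annihilated by $\cP$. Suppose a stable ideal contains a morphism $\phi\neq0$. The image and cokernel of $P\otimes\phi$ in $\N$ are projective, so the identity of $P\otimes\im\phi$ factors through $P\otimes\phi$. Hence the identity of the projective generator $A\otimes P\otimes\im\phi$ factors through $\rF_0\otimes_A\phi$. Thus $\bfM_\N$ is simple transitive.

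Conversely, let $\bfM$ be simple transitive with apex $\J_0$, and let $X$ be an additive generator of $\bfM$. The morphisms factoring through $\add(\cP X)$ form a nonzero stable ideal, so $\bfM=\add(\cP X)$. By Lemma \ref{extend}, $\B$ acts on $\overline{\bfM}$. The left exact functor $Y\mapsto\Hom(YX,X)$ on $\B$ is represented by an algebra $B$ in $\B$, that is, by an algebra in $\D$ with a homomorphism $A\to B$. Right $B$-modules in $\B$ form the category ${}_A(\D_B)$, and
$$-\otimes_BX\colon{}_A(\D_B)\to\overline{\bfM}$$
is a $\B$-module functor sending $\rF_0\otimes_AB$ to $\rF_0X$. By Lemma \ref{dual}, the map it induces on endomorphisms is the composite isomorphism
\begin{align*}
\End_B(\rF_0\otimes_AB)&\cong\Hom_\B(\rF_0,\rF_0\otimes_AB)\cong\Hom_\B(\rF_0^*\otimes_A\rF_0,B)\\
&\cong\Hom(\rF_0^*\rF_0X,X)\cong\End(\rF_0X).
\end{align*}
So it restricts to an equivalence of birepresentations $\bfM_{\D_B}\simeq\bfM$.

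Let $B'$ be a proper ideal of $B$. The morphisms of $\bfM_{\D_B}$ annihilated by $-\otimes_BB/B'$ form a stable ideal. It is proper, because $A\otimes P\otimes B/B'\neq0$, so it is zero. It contains the composite of a projective cover of $A\otimes P\otimes B'$ with the inclusion into $A\otimes P\otimes B$. Hence $B'=0$. Thus $B$ is simple, and $\D_B$ is indecomposable and exact by (T2).

Finally, suppose $\bfM_\N\simeq\bfM_{\N'}$. By Lemma \ref{extend}, ${}_A\N\simeq{}_A\N'$ as $\B$-module categories. Let $X\neq0$ correspond to $X'$. Their internal endomorphism algebras in $\B$ are isomorphic. For $U\in\D$ we have
$$\Hom_{{}_A\N}\big((A\otimes U\otimes A)\otimes_AX,X\big)\cong\Hom_\N(U\otimes X,X).$$
So the underlying algebra in $\D$ is the internal endomorphism algebra of $X$ as an object of $\N$, and similarly for $X'$. Now (T1) gives $\N\simeq\N'$.
\end{proof}

\begin{remark}\label{trivial}
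Suppose $\cK\subseteq\cG_A^\D$ and $\bfM$ annihilates $\cP$. Then every ideal of $\bfM$ is stable. If $\bfM$ is simple transitive, it is therefore the category of vector spaces, and the action is given by a character of $\End_\cK(A)$. If $A$ is indecomposable and not projective in $\B$, there is exactly one such birepresentation, which we call trivial.
\end{remark}

Combining Theorem \ref{classification} with (T4) gives the following extension of \cite[Theorem 5.19]{HM}.

\begin{corollary}\label{groups}
Let a finite group $G$ act on a nonzero algebra $A$, in any characteristic. The simple transitive birepresentations of $\cG_A$ with apex $\J_0$ are classified by conjugacy classes of pairs $(F,\psi)$, where $F\leq G$ and $\psi\in H^2(F,\Bbbk^\times)$.
\end{corollary}

\section{The bicategories between $\cH_A$ and $\cG_A$}\label{between}

In this section, $A$ is a non-semisimple Hopf algebra, and $\cH_A$ is the rigid monoidal subcategory $\add(\Bbbk\oplus A)$ of left $A$-modules.

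\subsection{The pseudofunctor $\Gamma$}

For an $A$-module $M$, let $\Gamma(M)=M\otimes A$, with bimodule structure
$$a(m\otimes b)a'=a_{(1)}m\otimes a_{(2)}ba'.$$
Then $\Gamma(M)\otimes_A-\cong M\otimes-$, and $\Gamma$ is monoidal. It is left adjoint to restriction along $(\id\otimes S)\Delta$, so it is the pseudofunctor of \cite[Section 4.6]{HM}. Restriction to $M\otimes1$ gives
$$\Hom_{A\text{-}A}(\Gamma M,\Gamma N)\cong\Hom_A(M,N\otimes A_{\ad}),$$
where $A_\ad$ is $A$ with the adjoint action. Write $f(m)=f^1(m)\otimes f^2(m)$, with summation understood. Vertical and horizontal composition are then given by
\begin{equation}\label{comp}
\begin{aligned}
(f'\circ f)(m)&=f'^1(f^1(m))\otimes f'^2(f^1(m))\,f^2(m),\\
(\id\circ_0f)(m'\otimes m)&=m'\otimes f^1(m)\otimes f^2(m),\\
(f\circ_0\id)(m\otimes m')&=f^1(m)\otimes f^2(m)_{(1)}m'\otimes f^2(m)_{(2)}.
\end{aligned}
\end{equation}

We call a bicategory of $A$-$A$-bimodules \emph{intermediate} if its $1$-morphisms are the $\Gamma(M)$, for $M\in\cH_A$, and it contains the images under $\Gamma$ of all $2$-morphisms of $\cH_A$. We abbreviate $\Gamma(M)$ to $M$ when writing its $2$-morphism spaces.

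\subsection{The bicategories $\cK_{I,Z}$}

Let $\Lambda$ be a nonzero left integral of $A$, and let $Z(A)$ be the centre. Let $I$ be a Hopf ideal and $Z$ a unital subalgebra with
\begin{equation}\label{Z}
\ad(\Lambda)B_I\subseteq Z\subseteq B_I\cap Z(A).
\end{equation}
For indecomposable $M,N\in\cH_A$, we set
$$\Hom_{\cK_{I,Z}}(M,N)=\begin{cases}Z&\text{if }M=N=\Bbbk,\\ \Hom_A(M,N\otimes B_I)&\text{otherwise,}\end{cases}$$
and extend additively. Note that $\Hom_A(\Bbbk,B_I)=B_I\cap Z(A)$.

\begin{proposition}\label{galois}
The assignment $(I,Z)\mapsto\cK_{I,Z}$ is an isomorphism from the poset of pairs satisfying \eqref{Z} to the poset of intermediate bicategories.
\end{proposition}

\begin{proof}
By (T5) and \eqref{comp}, the spaces $\Hom_A(M,N\otimes B_I)$ are closed under both compositions. A vertical composite $\Bbbk\to M\to\Bbbk$ with $M$ projective is a module map $\Bbbk\to B_I$ factoring through the projective module $M\otimes B_I$. Since $A$ is self-injective, the module maps $\Bbbk\to B_I$ factoring through a projective are those which extend along $\Bbbk\to A$, $1\mapsto\Lambda$. They form the space $\ad(\Lambda)B_I$. Moreover, tensor products with a projective factor are projective. Hence $\cK_{I,Z}$ is an intermediate bicategory.

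Conversely, let $\cK$ be intermediate, and put
$$B=\{f(1)\mid f\in\Hom_\cK(A,\Bbbk)\}\subseteq A.$$
Precomposition with $\End_A(A)$ shows that $B$ is a submodule of $A_\ad$, and the counit shows that $1\in B$. For projective $M$, the identity of $M$ is a sum of module maps factoring through $A$, so $\Hom_\cK(M,\Bbbk)=\Hom_A(M,B)$. As $\cH_A$ is rigid, a morphism $f\colon M\to N$ lies in $\cK$ if and only if its mate
$$N^*\otimes M\to\Bbbk,\qquad\nu\otimes m\mapsto\nu(f^1(m))f^2(m),$$
does. Consequently,
\begin{equation}\label{homs}
\Hom_\cK(M,N)=\Hom_A(M,N\otimes B)\quad\text{if $M$ or $N$ is projective.}
\end{equation}
Let $f,f'\in\Hom_\cK(A,\Bbbk)$. Evaluating $f\circ(\id_A\circ_0f')$ and $f\circ_0\id_A$ at $1\otimes1$ gives, by \eqref{comp} and \eqref{homs},
$$f(1)f'(1)\in B,\qquad\Delta(f(1))\in A\otimes B.$$
By (T5), $B=B_I$ for a unique Hopf ideal $I$. The algebra $Z=\End_\cK(\Bbbk)\subseteq Z(A)$ lies in $B$, by precomposition with the counit. It contains $\ad(\Lambda)B$, by precomposition of $\Hom_\cK(A,\Bbbk)$ with $1\mapsto\Lambda$. Hence $\cK=\cK_{I,Z}$. Both constructions preserve inclusions, and they are mutually inverse.
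\end{proof}

\begin{lemma}\label{admissible}
Let $I\subseteq\rad A$, and let $\D$ be the category of right comodules over $Q=A/I$, in which $A$ is an algebra. Then $\cK_{I,Z}$ is finitary, with the same indecomposable $1$-morphisms as $\cH_A$. It is equivalent to an admissible subcategory of $\cG_A^\D$, and to $\cG_A^\D$ itself if $Z=B_I\cap Z(A)$.
\end{lemma}

\begin{proof}
We have $B_I=\Bbbk\oplus B_I^+$ as $A$-modules, where $B_I^+=B_I\cap\ker\epsilon\subseteq I$ is nilpotent. By \eqref{comp}, the morphisms with values in $N\otimes B_I^+$ form a nilpotent ideal of the category $\cK_{I,Z}$, with quotient $\cH_A$. So the $\Gamma(M)$, for $M$ indecomposable, have local endomorphism rings and are pairwise non-isomorphic. This proves the first claim.

The coaction of $Q$ on the factor $A$ makes $\Gamma(M)$ a bimodule in $\D$. The subspace $M\otimes1$ is coinvariant and generates it, and the coinvariants of $\Gamma(N)$ are $N\otimes B_I$. So the colinear bimodule maps $\Gamma(M)\to\Gamma(N)$ are exactly $\Hom_A(M,N\otimes B_I)$.

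It remains to show that $\cP=\add\Gamma(A)$. By the Nichols--Zoeller theorem \cite[Theorem 3.1.5]{Mon}, the $Q$-comodule $P=A$ is free over $Q^*$, so it is a projective generator of $\D$. The bijection $a\otimes b\mapsto a_{(1)}\otimes a_{(2)}b$ shows both that $P\otimes A\cong A^{\oplus\dim A}$ as right $A$-modules in $\D$, and that $A\otimes A\cong\Gamma(A)$ as bimodules in $\D$. Hence $A\otimes P\otimes A\cong\Gamma(A)^{\oplus\dim A}$.
\end{proof}

Now suppose $A$ is basic, and let $G$ be its group of characters. Then $\rad A$ is a Hopf ideal with quotient $\Bbbk^G$. The coaction of $\Bbbk^G$ is the action $h(a)=a_{(1)}h(a_{(2)})$ of $G$. For radically graded $A$, this is the action used in \cite[Section 4.7]{HM}. By Lemma \ref{admissible}, we may identify $\cG_A$ with $\cK_{\rad A,\,Z(A)^G}$. The $1$-full subbicategories of $\cG_A$ containing $\cH_A$ are then the intermediate bicategories contained in it. Proposition \ref{galois}, Lemma \ref{admissible}, Theorem \ref{classification} and Remark \ref{trivial} now give the following.

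\begin{theorem}\label{intermediate}
Let $A$ be a non-semisimple basic Hopf algebra. The $1$-full subbicategories of $\cG_A$ containing $\cH_A$ are precisely the $\cK_{I,Z}$ with $I\subseteq\rad A$. The non-trivial simple transitive birepresentations of $\cK_{I,Z}$ correspond, up to equivalence, to the indecomposable exact module categories over right $A/I$-comodules. In particular, there are $\mm(A/I)$ of them.
\end{theorem}

\section{Module categories over pointed Hopf algebras}\label{pointed}

The dual of $A/I$ is pointed. Accordingly, let $L$ be a pointed Hopf algebra with group $G$ of group-like elements, and let $\E$ be the category of left $L$-comodules. Coideal subalgebras are always left coideal subalgebras. We will often use that the subalgebra generated by a left coideal is a coideal subalgebra.

\subsection{Coideal subalgebras}

An algebra $K$ in $\E$ is \emph{right simple} if it is a simple object of $\E_K$. By (T1) and (T2), the right simple algebras are exactly the algebras $\iEnd(M)$, where $M$ is a simple object of an indecomposable exact $\E$-module category. The next two lemmas adapt arguments from \cite[Section 3]{EW}.

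\begin{lemma}\label{fewcoideals}
If $\mm(L)<\infty$, then $L$ has finitely many coideal subalgebras.
\end{lemma}

\begin{proof}
There are finitely many right simple algebras up to isomorphism. A coideal subalgebra $K$ is right simple, because every nonzero subcomodule contains a group-like element, which is invertible in $K$. An embedding of comodule algebras $j\colon K\to L$ is recovered from the character $\epsilon j$ and the coaction $\delta$ as $(\id\otimes\epsilon j)\delta$. Since $K$ has finitely many characters, the claim follows.
\end{proof}

\begin{lemma}\label{charzero}
If $p=0$ and $L\neq\Bbbk G$, then $L$ has infinitely many coideal subalgebras.
\end{lemma}

\begin{proof}
By the Taft--Wilson theorem \cite[Theorem 5.4.1]{Mon}, there are $g\in G$ and $x\notin\Bbbk G$ with $\Delta x=x\otimes1+g\otimes x$. We may take $x$ to be an eigenvector for conjugation by $g$. If $gx=xg$, then in the associated graded Hopf algebra the component of $\Delta(x^n)$ of bidegree $(1,n-1)$ is $nxg^{n-1}\otimes x^{n-1}$. By induction all powers of $x$ are nonzero there, which is impossible. So $gx\neq xg$. The commutative coideal subalgebras $\Bbbk[x+\lambda g]$, for $\lambda\in\Bbbk$, are pairwise distinct, because their generators do not commute with each other.
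\end{proof}

\subsection{Coradically graded Hopf algebras}\label{graded}

Suppose that $L=\bigoplus_nL_n$ is coradically graded, so that it is a graded Hopf algebra with coradical filtration $\bigoplus_{i\leq n}L_i$. Let $\pi_0$ be the projection onto $L_0=\Bbbk G$, and let $\Delta_{i,j}\colon L_{i+j}\to L_i\otimes L_j$ be the components of $\Delta$. The map $\Delta_{1,1}$ is injective. Put
$$R=\{r\in L\mid(\id\otimes\pi_0)\Delta r=r\otimes1\},\qquad R_n^h=\{r\in R\cap L_n\mid\Delta_{0,n}r=h\otimes r\}.$$
Then $R=\bigoplus_{n,h}R_n^h$ is a coideal subalgebra, and multiplication $R\otimes\Bbbk G\to L$ is bijective. We call $h$ the \emph{weight} of the elements of $R_n^h$; weights are multiplicative. We write $f\cdot r=frf^{-1}$ for $f\in G$, and put $V^g=R_1^g$ and $V=\bigoplus_gV^g$. For $v\in V^g$ we have $\Delta v=v\otimes1+g\otimes v$.

The braiding on $V\otimes V$ is $c(v\otimes w)=g\cdot w\otimes v$ for $v\in V^g$. It preserves weights and commutes with $G$. On $V^{\otimes3}$ put $c_1=c\otimes\id$ and $c_2=\id\otimes c$, so that $c_1c_2c_1=c_2c_1c_2$. Let $\mu$ denote multiplication. Define an injection $\iota\colon V\otimes R\to L\otimes R$ by $\iota(v\otimes r)=vh\otimes r$ for $r$ of weight $h$. Expanding the coproduct of a product of two or three elements of $V$ gives
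\begin{equation}\label{shuffle}
\Delta_{1,1}\,\mu=\iota\,(1+c),\qquad\Delta_{1,2}\,\mu=\iota\,(\id\otimes\mu)(1+c_1+c_1c_2).
\end{equation}

For a graded coideal subalgebra $C\subseteq R$ of $L$, $n\geq1$ and $h\in G$, set
$$E_n^h(C)=\{z\in R_n^h\mid\Delta z-h\otimes z\in L\otimes C\}.$$
Clearly $E_1^h(C)=V^h$. For $n=2,3$, an element $z\in R_n^h$ lies in $E_n^h(C)$ as soon as $\Delta_{1,n-1}z\in L\otimes C$. For $n=3$ this follows from $(\Delta_{1,1}\otimes\id)\Delta_{2,1}=(\id\otimes\Delta_{1,1})\Delta_{1,2}$ and the injectivity of $\Delta_{1,1}$.

\emph{For the rest of this subsection, assume that $L$ has finitely many coideal subalgebras.} The grading gives an action of the divisible group $\Bbbk^\times$ on this finite set, which must be trivial. So all coideal subalgebras are graded.

\begin{lemma}\label{key}
Let $C$, $n$, $h$ be as above, let $E=E_n^h(C)$, and let $o$ be the order of $h$.
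\begin{enumerate}[(a)]
\item We have $\dim E/(E\cap C)\leq1$.
\item Suppose $h\cdot C=C$. If $z\in E$ and $\sum_{i=0}^{o-1}h^i\cdot z=0$, then $z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in E$, the space $C+\Bbbk z$ is a left coideal. The subalgebra it generates has component $C_n+\Bbbk z$ in degree $n$. So distinct lines in $E/(E\cap C)$ give distinct coideal subalgebras, which proves (a).

For (b) we may assume $o>1$. Put $y=z+h$. Then $C+\Bbbk y$ is a left coideal, so the subalgebra $K$ it generates is graded. In particular, $h\in K$. Let $C^+$ be the part of $C$ of positive degree, and put
$$T=C^+\Bbbk\langle h\rangle+\bigoplus_{i>n}L_i.$$
This space is stable under left and right multiplication by $C$, $h$ and $z$. Hence $K\subseteq\Bbbk[y]+T$. Modulo degrees greater than $n$,
$$y^o\equiv1+\Big(\sum_{i=0}^{o-1}h^i\cdot z\Big)h^{-1}=1.$$
Therefore $h\in\sum_{j<o}\lambda_jy^j+T$ for some scalars $\lambda_j$. Comparing components of degree zero gives $h\in y+T$. So $z\in T\cap R_n=C_n$.
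\end{proof}

Put $X=\{g\in G\mid V^g\neq0\}$. Lemma \ref{key}, with $C=\Bbbk$ and $n=1$, immediately gives the following.

\begin{lemma}\label{degreeone}
For $g\in X$, the space $V^g$ is one-dimensional, $g$ acts trivially on it, and the order of $g$ is nonzero in $\Bbbk$.
\end{lemma}

It follows that, on tensors of weight $h$, both $c$ on $V^{\otimes2}$ and $c_1c_2$ on $V^{\otimes3}$ move the last factor to the front and apply $h$ to it. Hence
\begin{equation}\label{twist}
c^2=h\quad\text{and}\quad(c_1^2c_2)^2=(c_1c_2)^3=h\qquad\text{on tensors of weight }h.
\end{equation}

Let $a\neq b$ be elements of $X$, and put $h=ab$. Define $g_0=b$ and $g_{i+1}=hg_i^{-1}$. Then $g_1=a$ and $g_{i+2}=hg_ih^{-1}$. The sequence is periodic. If $\nu(a,b)$ is its least period, then $g_0,\dots,g_{\nu(a,b)-1}$ are distinct. The braiding maps $U_i=V^{g_{i+1}}\otimes V^{g_i}$ onto $U_{i+1}$.

\begin{lemma}\label{even}
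If $\nu(a,b)$ is even, then $a$ and $b$ commute, and $ab$ acts trivially on $V^a\otimes V^b$.
\end{lemma}

\begin{proof}
Let $W$ be the sum of the $V^{g_i}$ with $i$ even. It generates a graded coideal subalgebra $C$ with $h\cdot C=C$. For $u\in U_0$, put $z=\mu((1-c)u)$. By \eqref{shuffle} and \eqref{twist},
$$\Delta_{1,1}z=\iota(u-h\cdot u)\in L\otimes W,$$
so $z\in E_2^h(C)$. The same formula, applied to $h^i\cdot u$, shows that $\Delta_{1,1}$ annihilates $\sum_{i<o}h^i\cdot z$, where $o$ is the order of $h$. So this sum is zero, and $z\in C_2=\mu(W\otimes W)$ by Lemma \ref{key}(b). Thus $u-h\cdot u\in(1+c)(W\otimes W)$.

Consider the projection of $V\otimes V$ onto $\sum_iU_i$ along the other summands $V^g\otimes V^{g'}$. It commutes with $c$. It annihilates $W\otimes W$, since $g_i\neq g_j$ whenever $i$ and $j$ have different parity. Therefore $h\cdot u=u$. In particular $U_2=U_0$, so $aba^{-1}=g_2=b$.
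\end{proof}

\begin{lemma}\label{affine}
Let $F=\langle a^{-1}b\rangle$. Then $a$ normalises $F$, the coset $aF$ is contained in $X$, the elements $a$ and $b$ do not commute, and $\nu(a,b)$ is odd.
\end{lemma}

\begin{proof}
The group $F_1=F\cap aFa^{-1}$ acts on $V^{aF}=\bigoplus_{g\in aF}V^g$. We first show that this module has finitely many submodules. Define an injection $\theta\colon V^{aF}\to L_1$ by $\theta(v)=vg^{-1}a$ for $v\in V^g$. Then
$$\Delta\theta(v)\in a\otimes\theta(v)+L\otimes\Bbbk F.$$
So for an $F_1$-submodule $Y$, the space $\Bbbk F+\theta(Y)$ generates a coideal subalgebra $K_Y$. Its part of degree one is the sum of the spaces $f\theta(Y)f'$, with $f,f'\in F$. On such a space, $\Delta_{0,1}$ is $y\mapsto faf'\otimes y$. We have $faf'=a$ only if $f\in F_1$ and $f'=a^{-1}f^{-1}a$, and then $f\theta(v)f'=\theta(f\cdot v)$. Hence
$$\theta(Y)=\{y\in K_Y\cap L_1\mid\Delta_{0,1}y=a\otimes y\},$$
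and $K_Y$ determines $Y$. This proves finiteness. Consequently, two isomorphic nonzero submodules of $V^{aF}$ cannot intersect trivially, since the graphs of the multiples of an isomorphism would be infinitely many submodules.

The subgroups $F_1$ and $a^{-1}F_1a$ of the cyclic group $F$ have the same order, so $a$ normalises $F_1$. Since $b\in aF$, the elements $a$ and $b$ have the same centraliser $F_2$ in $F_1$. We claim that $V^a\cong V^b$ as $F_2$-modules. If $\nu=\nu(a,b)$ is odd, then $a=g_{\nu+1}$, so $h^{(\nu+1)/2}$ maps $V^b$ onto $V^a$; and $h$ commutes with $F_2$. If $\nu$ is even, then by Lemma \ref{even}, $a$ acts on $V^b$ and $b$ acts on $V^a$ by mutually inverse scalars. So $a^{-1}b$ acts on $V^a$ and $V^b$ by the same scalar, by Lemma \ref{degreeone}. The claim follows.

The $F_1$-submodules generated by $V^a$ and $V^b$ are induced from $F_2$, so they are isomorphic. They must therefore intersect, which means that $b=faf^{-1}$ for some $f\in F_1$. Then $a^{-1}b=(a^{-1}fa)f^{-1}\in F_1$, so $F=F_1$ is normalised by $a$. The endomorphism $f\mapsto(a^{-1}fa)f^{-1}$ of $F$ has a generator in its image, so it is surjective. Hence every element of $aF$ is conjugate to $a$, and $aF\subseteq X$. As $F\neq1$, this also shows that $a$ does not commute with $b$. By Lemma \ref{even}, $\nu(a,b)$ is odd.
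\end{proof}

\begin{proposition}\label{rankone}
We have $\dim V\leq1$.
\end{proposition}

\begin{proof}
Otherwise $X$ contains two distinct elements $a,b$. By Lemma \ref{affine}, we may replace $b$ by an element of $aF$ so that $f=a^{-1}b$ has prime order $\ell$. Applying that lemma again, $afa^{-1}=f^t$ for some $t\in\mathbb{F}_\ell\setminus\{0,1\}$. In particular, $\ell$ is odd.

Let $x_0$ span $V^a$. For $i\in\mathbb{F}_\ell$, put $x_i=f^i\cdot x_0$, which has weight $a_i=f^{(1-t)i}a$. Let $V'$ be the span of the $x_i$. Since $a\cdot x_0=x_0$, we have
$$a\cdot x_j=x_{tj},\qquad c(x_i\otimes x_j)=x_{i+t(j-i)}\otimes x_i,\qquad a_ia_j=f^{(1-t)(i+tj)}a^2.$$
So $c$ permutes the basis $x_i\otimes x_j$ of $V'\otimes V'$. All its cycles have odd length by Lemma \ref{affine}. Since $c$ multiplies $j-i$ by $-t$, the order of $-t$ is odd. Hence $t$, and therefore $a$, has even order. By Lemma \ref{degreeone}, $p\neq2$. As $c$ has odd order on $V'\otimes V'$, it follows that $1+c$ is invertible there. Put
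$$\tilde z_{i,j}=(1+c)^{-1}(x_i\otimes x_j),\qquad z_{i,j}=\mu(\tilde z_{i,j}).$$
Then $z_{i,j}$ has weight $a_ia_j$, and $\Delta_{1,1}z_{i,j}=\iota(x_i\otimes x_j)$.

Suppose first that $t\neq-1$. Let $C$ be generated by $x_1$ and $x_{-1}$, and let $h=a^2$. The elements $z_{-t,1}$ and $z_{t,-1}$ are linearly independent and lie in $E_2^h(C)$. But $C_2$ has no nonzero element of weight $h$, because $i+tj\neq0$ for $i,j\in\{1,-1\}$. This contradicts Lemma \ref{key}(a).

Now suppose that $t=-1$, so that $a_ia_ja_k=f^{2(i-j+k)}a^3$. Put $h=a^3$, which acts by $x_i\mapsto x_{-i}$. The elements $x_0$, $z_{1,0}$ and $z_{-1,0}$ generate a graded coideal subalgebra $C$ with $h\cdot C=C$. Let $Y$ be the space of tensors of weight $h$ in $V'^{\otimes3}$ on which $h$ acts by $-1$. It is stable under $c_1$ and $c_2$, and it contains
$$u=x_1\otimes\tilde z_{1,0}-x_{-1}\otimes\tilde z_{-1,0}.$$
The braid relation gives
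$$(1+c_1+c_1c_2)(1-c_1c_2)=(1-c_1^2c_2)(1+c_1),$$
an instance of the known factorisations of quantum symmetrisers, cf.\ \cite{DKKT}. On $Y$ we have $(c_1^2c_2)^2=-1$ by \eqref{twist}, so the right-hand side is invertible on $Y$. Hence there is $\tilde w\in Y$ with $(1+c_1+c_1c_2)\tilde w=u$. By \eqref{shuffle}, the element $w=\mu(\tilde w)$ satisfies
$$\Delta_{1,2}w=\iota(x_1\otimes z_{1,0}-x_{-1}\otimes z_{-1,0}).$$
So $0\neq w\in E_3^h(C)$ and $h\cdot w=-w$. Since $h$ has even order, Lemma \ref{key}(b) gives $w\in C_3$. This space is spanned by $x_0^3$ and the elements $x_0z_{\pm1,0}$ and $z_{\pm1,0}x_0$. The latter have weights $f^{\pm2}h\neq h$. So $w$ is a multiple of $x_0^3$, which is fixed by $h$. This is a contradiction.
\end{proof}

\subsection{The finite case in positive characteristic}\label{finite}

In this subsection, $p>0$. The following lemma is related to Block's description of differentiably simple algebras \cite{Bl}. We give a direct proof.

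\begin{lemma}\label{derivation}
Let $D$ be an algebra with a nilpotent derivation $\partial$ whose kernel is $\Bbbk$. Then $D$ is commutative and local, and $\dim D$ is a power of $p$.
\end{lemma}

\begin{proof}
Put $d=\dim D$. There is a basis $y_0=1,y_1,\dots,y_{d-1}$ with $\partial y_i=y_{i-1}$. For $0<i<d$, the Leibniz rule gives $0=\partial^d(y_iy_{d-i})=\binom di$. So $d$ is a power of $p$, and the same holds for every $\partial$-stable subalgebra.

We prove commutativity by induction on $d$. Let $d=pm$ and $y=y_m$. As $\partial^m$ is a derivation, $D'=\ker\partial^m$ is a subalgebra, and it is commutative by induction. The subalgebra generated by $D'$ and $y$ is $\partial$-stable of dimension greater than $m$, so it equals $D$. The derivation $\tau=[y,-]$ preserves $D'$, because $\partial^my=1$. It commutes with $\partial$ on $D'$, because $\partial y\in D'$. So $\tau|_{D'}$ is a polynomial in $\partial$, and we must show that it is zero.

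Otherwise $\tau|_{D'}=\partial^ku(\partial)$, where $k<m$ and $u(0)\neq0$. Its kernel $\ker\partial^k$ is a $\partial$-stable subalgebra of dimension $k$. So $k$ is a power of $p$, and $pk\leq m$. We have $\partial^m(y^p)=py^{p-1}=0$ and $\tau(y^p)=0$. Hence $\partial^k(y^p)=0$. On the other hand,
$$\partial(y^p)=\sum_{i=0}^{p-1}y^i(\partial y)y^{p-1-i}=\tau^{p-1}(\partial y),$$
so $\partial^k(y^p)=u(\partial)^{p-1}y_{m-pk}\neq0$. This contradiction proves that $D$ is commutative. Finally, $b^p\in\ker\partial=\Bbbk$ for all $b\in D$, so $D$ is local.
\end{proof}

Let $L$ be a Hopf subalgebra of a coradically graded pointed Hopf algebra $\hat L$ with the same group $G$. We do not assume that $L$ is graded. Define $\pi_0$, $\hat R$ and $\hat V$ for $\hat L$ as in Section \ref{graded}, and put $R=L\cap\hat R$ and $V=L\cap\hat V$. Then $L=R\,\Bbbk G$, and the term of the coradical filtration of $L$ following $\Bbbk G$ is $\Bbbk G\oplus V\Bbbk G$. Assume, up to the end of Proposition \ref{count}, that
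\begin{equation}\label{star}
V=\Bbbk x,\qquad x\in\hat V^g\setminus\{0\},\qquad gx=xg,\qquad\text{the order of $g$ is prime to $p$.}
\end{equation}
Since $V$ is stable under $G$, the element $g$ is central in $G$.

By averaging, choose a $g$-invariant functional $\xi$ on $\hat V$ with $\xi(x)=1$ which vanishes on $\hat V^f$ for $f\neq g$. Extend it to $\hat L$ by $\xi(vf)=\xi(v)$ for $f\in G$, and by zero in degrees other than one. Then
\begin{equation}\label{xi}
\xi(ll')=\xi(l)\epsilon(l')+\xi(\pi_0(l)l'),\qquad\xi(gl)=\xi(l).
\end{equation}
Let $e_f(l)$ be the coefficient of $f$ in $\pi_0(l)$. In $L^*$ we have $\xi e_f=e_{gf}\xi$, and these elements span the radical modulo its square. So $L^*$ is generated by $\xi$ and the $e_f$, and $\rad L^*=\xi L^*=L^*\xi$.

Let $K$ be an algebra in $\E$ with coaction $\delta$. It is $G$-graded, $K=\bigoplus_fK^f$, via $(\pi_0\otimes\id)\delta$. The operator $\partial=(\xi\otimes\id)\delta$ is nilpotent and maps $K^f$ to $K^{g^{-1}f}$. By the previous paragraph, $\ker\partial^i$ is the $i$-th term of the socle filtration of $K$. The socle $K_0=\ker\partial$ is a graded subalgebra. By \eqref{xi}, $\partial$ is right $K_0$-linear, and it is a derivation of the subalgebra $K^\circ=\bigoplus_{f\in\langle g\rangle}K^f$.

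\begin{lemma}\label{structure}
Let $K$ be right simple, and let $d$ be the nilpotency index of $\partial$ on $K$.
\begin{enumerate}[(a)]
\item $K_0$ is a twisted group algebra $\Bbbk_\psi F$, for some $F\leq G$. For $0\leq i\leq d$, we have $\dim\ker\partial^i=i|F|$ and $\ker\partial^i=(K^\circ\cap\ker\partial^i)K_0$.
\item $d$ is a power of $p$, and there is a retraction of $G$-graded algebras $\rho\colon K\to K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero homogeneous $b\in K_0$, the right ideal $bK$ is a subcomodule, so $b$ is invertible. Hence $K_0$ is a graded division algebra, that is, $K_0=\Bbbk_\psi F$. We write $b_f$, for $f\in F$, for a homogeneous basis. For $1\leq i\leq d$, the map $\partial^{i-1}$ embeds $\ker\partial^i/\ker\partial^{i-1}$ into $K_0$ as a nonzero graded right ideal, so it is onto. Choose a homogeneous $y$ with $\partial^{d-1}y=1$. Then $y\in K^\circ$, and $y,\partial y,\dots,\partial^{d-1}y$ is a basis of $K$ as a right $K_0$-module. This proves (a).

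The algebra $K_0^\circ=K_0\cap K^\circ$ is a twisted group algebra of a cyclic group of order prime to $p$. So it is commutative and semisimple. For $f\in F\cap\langle g\rangle$, conjugation by $b_f$ on $K^\circ$ has order prime to $p$, commutes with $\partial$, and fixes $K^\circ\cap\ker\partial$ pointwise. Each of its nonzero eigenspaces meets $\ker\partial$, so it is the identity. Thus $K_0^\circ$ is central in $K^\circ$.

For each primitive idempotent $\varepsilon$ of $K_0^\circ$, the algebra $K^\circ\varepsilon$ has dimension $d$ and satisfies the hypotheses of Lemma \ref{derivation}. So $d$ is a power of $p$, the algebra $K^\circ$ is commutative, and $K^\circ=K_0^\circ\oplus\mathfrak n$, where $\mathfrak n$ is the nilradical. The ideal $\mathfrak n$ is graded, since the $\langle g\rangle$-grading is the eigenspace decomposition of an automorphism. As $g$ is central, conjugation by any $b_f$ preserves $K^\circ$, and hence $\mathfrak n$. Therefore $\mathfrak nK_0$ is a graded nilpotent ideal of $K=K^\circ K_0$, and $K=K_0\oplus\mathfrak nK_0$. The projection onto $K_0$ is the required retraction.
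\end{proof}

\begin{proposition}\label{count}
Under assumption \eqref{star}, $\dim L=p^r|G|$ for some $r$. The indecomposable exact $\E$-module categories are classified by triples $(F,\psi,s)$, where $F\leq G$, $\psi\in H^2(F,\Bbbk^\times)$ and $0\leq s\leq r$, with $(F,\psi)$ taken up to conjugation.
\end{proposition}

\begin{proof}
Given $(F,\psi)$, consider
$$\tilde K=\bigoplus_{f\in F}Rf\otimes b_f\subseteq L\otimes\Bbbk_\psi F.$$
This is an algebra in $\E$, with $L$ coacting on the first factor. Its socle is spanned by the invertible elements $f\otimes b_f$. So $\tilde K$, and each of its comodule subalgebras containing the socle, is right simple. By Lemma \ref{structure}, $\dim R=p^r$ for some $r$, and $p^r$ is the nilpotency index of $\partial$ on $\tilde K$.

For $0\leq s\leq r$, let $K(F,\psi,s)=\ker\partial^{p^s}\subseteq\tilde K$. Its intersection with $\tilde K^\circ$ is a subalgebra, because $\partial^{p^s}$ is a derivation there. Being a term of the socle filtration, it is stable under left and right multiplication by the elements $f\otimes b_f$. By Lemma \ref{structure}(a), it is therefore a subalgebra, of dimension $p^s|F|$.

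Let $K$ be any right simple algebra, with socle $\Bbbk_\psi F$, nilpotency index $p^s$ and retraction $\rho$. Then $(\id\otimes\rho)\delta\colon K\to L\otimes\Bbbk_\psi F$ is a homomorphism of comodule algebras. Its image lies in $\tilde K$, since $\rho$ is graded. It is injective, since it is injective on the socle. So $s\leq r$, and comparing dimensions gives $K\cong K(F,\psi,s)$. The triple is determined by the socle and the dimension of $K$.

By (T1), for right simple $K$ and $K'$ we have $\E_K\simeq\E_{K'}$ if and only if $K'\cong\iEnd(M)$ for a simple $M\in\E_K$. Such an $M$ contains a comodule $\Bbbk f$ for some $f\in G$, so it is isomorphic to the simple module $\Bbbk f\otimes K$. Then $\iEnd(M)=\Bbbk f\otimes K\otimes\Bbbk f^{-1}$. Its triple is obtained from that of $K$ by conjugating $(F,\psi)$ by $f$ and keeping $s$.
\end{proof}

\begin{theorem}\label{hopf}
Let $L$ be a pointed Hopf algebra with group $G$. If $p>0$, assume that $L$ is a Hopf subalgebra of a coradically graded pointed Hopf algebra with group $G$. The following are equivalent.
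\begin{enumerate}[(a)]
\item $\mm(L)<\infty$.
\item $L$ has finitely many coideal subalgebras.
\item Either $L=\Bbbk G$, or $p>0$ and \eqref{star} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{fewcoideals} shows that (a) implies (b). By (T3), (T4) and Proposition \ref{count}, (c) implies (a). For $p=0$, (b) implies (c) by Lemma \ref{charzero}. For $p>0$, the subalgebra generated by $G$ and $V$ is a coradically graded Hopf subalgebra of $L$, and it inherits (b). If $L\neq\Bbbk G$, then $V\neq0$, and Lemma \ref{degreeone} and Proposition \ref{rankone} give \eqref{star}.
\end{proof}

\subsection{Simple transitive birepresentations of $\cK_{I,Z}$}

We can now answer the question of \cite[Remark 5.20]{HM}.

\begin{theorem}\label{main}
Let $A$ be a non-semisimple basic Hopf algebra with character group $G$. If $p>0$, assume that $A$ is radically graded. Let $\cK=\cK_{I,Z}$ be any $1$-full subbicategory of $\cG_A$ containing $\cH_A$, and put $Q=A/I$.
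\begin{enumerate}
\item If $p=0$, then $\cK$ has finitely many equivalence classes of simple transitive birepresentations if and only if $I=\rad A$. This means that $\cK$ differs from $\cG_A$ at most in the endomorphisms of the identity $1$-morphism.
\item If $p>0$, then $\cK$ has finitely many such classes if and only if $Q$ is a Nakayama algebra, $S^2=\id$ on $Q$, and the number of simple modules in each block of $Q$ is prime to $p$.
\item In the finite cases, either $Q$ is semisimple, and we put $r=0$, or $\dim Q=p^r|G|$ with $r>0$. The non-trivial simple transitive birepresentations of $\cK$ are classified by triples $(F,\psi,s)$, where $F\leq G$, $\psi\in H^2(F,\Bbbk^\times)$ and $0\leq s\leq r$, with $(F,\psi)$ taken up to conjugation.
\end{enumerate}
\end{theorem}

\begin{proof}
The dual $L=Q^*$ is a Hopf subalgebra of $\hat L=A^*$ containing the coradical $\Bbbk G$. If $A$ is radically graded, then $\hat L$ is coradically graded. By Theorem \ref{intermediate} and (T3), the non-trivial simple transitive birepresentations of $\cK$ correspond to the indecomposable exact $\E$-module categories. So (1) follows from Theorem \ref{hopf}, and (3) from (T4) and Proposition \ref{count}.

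For (2), we translate condition (c) of Theorem \ref{hopf}. If $L=\Bbbk G$, then $Q=\Bbbk^G$ satisfies the stated conditions. Assume $L\neq\Bbbk G$. The quiver of $Q$ has vertex set $G$, with $\dim(V\cap\hat V^g)$ arrows from $f$ to $gf$, up to a global reversal. So $Q$ is a Nakayama algebra if and only if $V=\Bbbk x$, for some $x$ of some weight $g$. The blocks then correspond to the cosets of $\langle g\rangle$, so the number of simple modules in a block is the order of $g$. We have $S^2(vf)=(g^{-1}\cdot v)f$ for $v\in\hat V^g$ and $f\in G$. So $S^2=\id$ on $Q$ forces $gx=xg$. Conversely, under \eqref{star} the same formula shows that $S^2$ fixes the generators $\xi$ and $e_f$ of $Q$.
\end{proof}

\begin{remark}
In positive characteristic the jump can occur strictly between $\cG_A$ and $\cH_A$, or not at all. For $A=\Bbbk[t]/(t^{p^r})$, with $t$ primitive and $r>0$, the bicategory $\cH_A$ has exactly $r+2$ simple transitive birepresentations, counting the trivial one. For $A=\Bbbk[t_1,t_2]/(t_1^p,t_2^p)$, with $t_1,t_2$ primitive, $\cG_A$ has two. The bicategories attached to the ideals $(\lambda_1t_1+\lambda_2t_2)$, for $[\lambda_1:\lambda_2]\in\mathbb{P}^1$, have three each, and $\cH_A$ has infinitely many.

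The grading hypothesis for $p>0$, which is also made in \cite{HM}, cannot be dropped from part (2). The group algebra $A$ of a non-cyclic $p$-group is basic and is not a Nakayama algebra, yet $\mm(A)<\infty$ by (T3) and (T4). Theorem \ref{intermediate} still applies to ungraded basic Hopf algebras in positive characteristic, but we do not determine for which of them $\mm(A)$ is finite.
\end{remark}

\end{document}
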